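\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\db}{\overline{\partial}_{M}}
\newcommand{\dbs}{\overline{\partial}_{M}^{*}}
\newcommand{\Lt}{\mathcal{L}^{2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TC}{T^{\mathbb{C}}(M)}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The complex Green operator and the Fredholm alternative]{Sobolev estimates for the complex Green operator via the Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact, orientable, pseudoconvex CR submanifold of $\mathbb{C}^{n}$ of hypersurface type. Straube and Zeytuncu proved Sobolev estimates for the complex Green operator on $M$ when D'Angelo's $1$--form is exact on the null space of the Levi form. We give a short proof of their theorem. Conjugation by a suitable elliptic differential operator changes $\db+\dbs$ by a small term and a relatively compact one, so the resolvent of $\db+\dbs$ preserves Sobolev spaces. The estimates then follow from Cauchy's formula. No regularization is needed, and all form levels and dimensions are treated at once.
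\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the $\db$--complex on a smooth connected CR submanifold $M$ of $\mathbb{C}^{n}$ of hypersurface type, meaning that exactly one real tangent direction fails to be complex tangential. We take $M$ to be compact, without boundary, orientable and pseudoconvex. The question is whether the complex Green operator, and the projections and solution operators that go with it, preserve Sobolev spaces.

Boas and Straube \cite{BS91} showed that they do when $M$ bounds a domain with a defining function that is plurisubharmonic on the boundary. In \cite{BS93}, they expressed the commutator conditions behind such results through a $1$--form $\alpha$ due to D'Angelo. Straube and Zeytuncu \cite{SZ15} then proved, in any codimension, that the estimates hold whenever $\alpha$ is exact on the null space of the Levi form. They also verified this hypothesis for two classes of manifolds, one being those with plurisubharmonic defining functions. See \cite{BiS17} for a survey, and \cite{HPR15, GS25} for related results.

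The proof in \cite{SZ15} begins with a priori estimates. There are separate arguments for the middle form levels, for the top and bottom levels, and for the projections, and dimension three requires a solution operator from \cite{KN06}. To turn these into genuine estimates, $M$ is approximated by strictly pseudoconvex manifolds inside a one--sided complexification. Subelliptic theory applies on each of these, and the constants have to be uniform. In dimension at least five, Khanh and Raich \cite{KR20} prove a more general theorem by means of weighted microlocal estimates and elliptic regularization.

We give a proof in which a priori estimates for these operators never appear. We study the resolvent of $D=\db+\dbs$, acting on forms of all degrees. For even $k$, we write down an elliptic differential operator $P$ of order $k$ such that
\[
PDP^{-1}=D+(\text{small})+(\text{compact relative to }D)\;.
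\]
Thus, for $\zeta$ outside the spectrum of $D$, the operator $D-\zeta$ has index zero on the Sobolev space $W^{k}$. It is injective there because it is injective on $\Lt$. So it is onto, and this is already a genuine regularity statement. The harmonic projection, the canonical solution operators and the Green operator are read off from the Laurent expansion of $(D-\zeta)^{-1}$ at the origin.

Two ingredients come from the earlier work, and we prove both. Proposition \ref{field} is a version of \cite[Proposition 1]{SZ15}, whose idea goes back to Boas and Straube (see also \cite{SS02}); here an explicit formula replaces the patching argument. The inequality in Lemma \ref{compact} is essentially \cite[Lemma 1]{BS91}. Conjugating a resolvent and integrating it over a contour is familiar in spectral theory as the Combes--Thomas method \cite{CT73}. To our knowledge, its use for the present problem, together with the Fredholm alternative in place of regularization, is new. Apart from textbook analysis, we quote only the two facts of the $\Lt$ theory labeled (A) and (B) below. They are also the starting point of \cite{SZ15}, and they hold with no assumption on $\alpha$.

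Section \ref{results} fixes notation and states the Sobolev estimates (Theorem \ref{main}) and the result on the resolvent (Theorem \ref{resolvent}). Section \ref{fields} constructs a good vector field. Theorem \ref{resolvent} is proved in section \ref{resolvent-proof}, and Theorem \ref{main} is deduced from it in section \ref{main-proof}.

\section{Statement of results}\label{results}

Our notation follows \cite{SZ15}. Let $m-1\geq 1$ be the CR--dimension of $M$, and let $\TC$ be the complex tangent bundle, viewed as a real subbundle of $T(M)$. Fix a purely imaginary unit vector field $T$ orthogonal to $\TC$, and let $\eta$ be the $1$--form that annihilates $\TC$ and has $\eta(T)=1$. The Levi form is $\lambda(L,\overline{Z})=\eta([L,\overline{Z}])$, for $L,Z\in T^{1,0}(M)$. Write $\mathcal{N}_{z}$ for its null space at $z$, and $K$ for the compact set where $\mathcal{N}_{z}\neq\{0\}$. D'Angelo's form is the real $1$--form $\alpha=-\mathrm{Lie}_{T}\,\eta$. It satisfies
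\begin{equation}\label{alpha}
\alpha(V)=\eta([T,V])\quad\text{for sections $V$ of }\TC\;.
\end{equation}
It is \emph{exact on the null space of the Levi form} if there is a smooth real function $h$ near $K$ with
\begin{equation}\label{exact}
dh(L)=\alpha(L)\;,\qquad L\in\mathcal{N}_{z}\;,\ z\in K\;.
\end{equation}

Inner products are those induced by $\mathbb{C}^{n}$. We write $\|\cdot\|$ for the $\Lt$ norm and $\|\cdot\|_{s}$ for the norm of the Sobolev space $W^{s}$. The operator $\db$ has its maximal domain in $\Lt_{(0,q)}(M)$, $\dbs$ is its Hilbert space adjoint, and $\cH_{q}=\ker\db\cap\ker\dbs$ is the space of harmonic $(0,q)$--forms. The following holds for every $M$ as in the introduction.

\smallskip
(A) $\db$ has closed range in $\Lt$ at every form level (\cite{Nic06} for $m\geq 3$, \cite{Bar12} for $m\geq 2$).

(B) $\cH_{q}$ is finite dimensional for $1\leq q\leq m-2$ (\cite{Nic06, HR11}).

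\smallskip
\noindent By (A), $\Lt_{(0,q)}(M)$ is the orthogonal sum of the range of $\db$, the range of $\dbs$, and $\cH_{q}$. The three projections are $S_{q}'$, $S_{q}''$ and $H_{q}$, in this order. The complex Green operator $G_{q}$ inverts $\Box=\db\dbs+\dbs\db$ on $\cH_{q}^{\perp}$ and is zero on $\cH_{q}$.

\begin{theorem}[Straube--Zeytuncu \cite{SZ15}]\label{main}
Let $M\subset\mathbb{C}^{n}$ be a smooth, compact, orientable, pseudoconvex CR submanifold of hypersurface type and CR--dimension $m-1$, on which $\alpha$ is exact on the null space of the Levi form. For each real $s\geq 0$ there is a constant $C_{s}$ such that, for $0\leq q\leq m-1$ and $u\in\Lt_{(0,q)}(M)$,
\begin{align}
&\|S_{q}'u\|_{s}+\|S_{q}''u\|_{s}+\|H_{q}u\|_{s}\leq C_{s}\|u\|_{s}\;,\label{main1}\\
&\|u\|_{s}\leq C_{s}\big(\|\db u\|_{s}+\|\dbs u\|_{s}+\|u\|\big)\quad\text{if }1\leq q\leq m-2\;,\label{main2}\\
&\|u\|_{s}\leq C_{s}\big(\|\db u\|_{s}+\|\dbs u\|_{s}\big)\quad\text{if }u\perp\cH_{q}\;,\label{main3}\\
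&\|G_{q}u\|_{s}\leq C_{s}\|u\|_{s}\;.\label{main4}
\end{align}
\end{theorem}

The estimates are genuine: whenever a right hand side is finite, the forms on the left belong to $W^{s}$.

From now on we work on the bundle $E$ that is the direct sum of the bundles of $(0,q)$--forms, $0\leq q\leq m-1$. The symbols $\Lt$, $W^{s}$, $\cH$, $S'$, $S''$, $H$, $G$ denote the corresponding direct sums. Differential operators act in the sense of distributions. Set
\[
D=\db+\dbs\;,\qquad \cD^{s}=\{u\in W^{s}:Du\in W^{s}\}\;.
\]
The space $\cD^{s}$ is complete in the norm $\|u\|_{s}+\|Du\|_{s}$. Since $M$ has no boundary, Friedrichs' lemma (\cite[Appendix D]{CS01}) says that smooth forms are dense in $\cD^{0}$. Hence $D$, with domain $\cD^{0}$, is self--adjoint on $\Lt$. Moreover, the identity
\begin{equation}\label{orth}
\|Du\|^{2}=\|\db u\|^{2}+\|\dbs u\|^{2}
\end{equation}
extends from smooth forms to $\cD^{0}$, and $\cD^{0}=\dom(\db)\cap\dom(\dbs)$. In particular, $\ker D=\cH$ and $D^{2}=\Box$.

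\begin{theorem}\label{resolvent}
Let $M$ be as in Theorem \ref{main}, let $k$ be a positive even integer, and let $\zeta\in\mathbb{C}$ lie outside the spectrum of $D$ on $\Lt$. Then $D-\zeta:\cD^{k}\rightarrow W^{k}$ is an isomorphism.
\end{theorem}

\emph{Remark}: The embedding and the sign of the Levi form enter our proofs only through (A) and (B). So Theorem \ref{resolvent} holds on any compact abstract CR manifold of hypersurface type with a Hermitian metric and a global $T$, provided \eqref{exact} holds on the kernel of the Levi form. If (A) holds there as well, so do \eqref{main1}, \eqref{main3} and \eqref{main4}, and \eqref{main2} holds at each level where $\cH_{q}$ is finite dimensional.

\section{Exactness of $\alpha$ and a good vector field}\label{fields}

This section contains the only use of \eqref{exact}. We give $\TC$ the constant multiple of the Euclidean metric in which the real and imaginary parts of a unit vector of $T^{1,0}(M)$ have length one. We use this metric to identify $\TC$ with its dual.

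\begin{proposition}\label{field}
Let $M$ be as in Theorem \ref{main} and let $\varepsilon>0$. There are a smooth real vector field $X$, everywhere transversal to $\TC$, and a smooth section $\gamma$ of $\TC$ with $|\gamma|\leq\varepsilon$, such that
\begin{equation}\label{bracket}
[X,V]=\langle\gamma,V\rangle X\mod \TC
\end{equation}
for all sections $V$ of $\TC$.
\end{proposition}

\begin{proof}
After multiplying by a cutoff function, we may assume that $h$ is smooth on all of $M$. Let $\theta=i\eta$, a real form. Define a section $b$ and a skew--symmetric endomorphism $\Omega$ of $\TC$ by
\[
\langle b,V\rangle=\alpha(V)-dh(V)\;,\qquad \langle\Omega Y,V\rangle=-\theta([Y,V])\;.
\]
For $L,Z\in T^{1,0}(M)$, integrability gives $\eta([L+\overline{L},\overline{Z}])=\lambda(L,\overline{Z})$. So the kernel of $\Omega$ at $z$ is $\{L+\overline{L}:L\in\mathcal{N}_{z}\}$. By \eqref{exact}, $b$ is orthogonal to $\ker\Omega=\ker\Omega\Omega^{*}$ at every point.

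For $\delta>0$, define the smooth sections
\[
Y_{\delta}=\Omega^{*}(\Omega\Omega^{*}+\delta)^{-1}b\;,\qquad
\gamma_{\delta}=b-\Omega Y_{\delta}=\delta(\Omega\Omega^{*}+\delta)^{-1}b\;.
\]
Diagonalizing $\Omega\Omega^{*}$ at a point shows that $|\gamma_{\delta}|$ decreases to $0$ there as $\delta$ decreases to $0$. By Dini's theorem, the convergence is uniform. Fix $\delta$ with $|\gamma_{\delta}|\leq\varepsilon$, and set $\gamma=\gamma_{\delta}$ and $X=e^{h}(-iT+Y_{\delta})$. Then $\theta(X)=e^{h}\neq 0$, and by \eqref{alpha},
\[
\theta([X,V])=e^{h}\big(\alpha(V)+\theta([Y_{\delta},V])-dh(V)\big)=\langle\gamma,V\rangle\,\theta(X)\;.
\]
This is \eqref{bracket}.
\end{proof}

\section{Good vector fields and the resolvent: Proof of Theorem \ref{resolvent}}\label{resolvent-proof}

We first write $D$ in a local frame. Let $L_{1},\dots,L_{m-1}$ be an orthonormal frame of $T^{1,0}(M)$, with dual frame $\omega_{1},\dots,\omega_{m-1}$. Trivialize $E$ by the wedge products of the $\overline{\omega_{j}}$, and let vector fields act on the coefficients. Let $e_{j}$ be the constant matrix of exterior multiplication by $\overline{\omega_{j}}$. Up to terms of order zero, $\db=\sum e_{j}\overline{L_{j}}$ and $\dbs=-\sum e_{j}^{*}L_{j}$. Write $\overline{L_{j}}=V_{j}+iV_{j+m-1}$, so that $V_{1},\dots,V_{2m-2}$ is a real orthonormal frame of $\TC$. Then
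\begin{equation}\label{local}
D=\sum_{j=1}^{2m-2}C_{j}V_{j}+C_{0}\;,
\end{equation}
where $C_{0}$ is a matrix function, and $C_{j}=e_{j}-e_{j}^{*}$, $C_{j+m-1}=i(e_{j}+e_{j}^{*})$ for $1\leq j\leq m-1$. These constant matrices are skew--Hermitian, and $C_{j}C_{l}+C_{l}C_{j}=-2\delta_{jl}$ for $j,l\geq 1$. Therefore
\begin{equation}\label{square}
D^{2}=-\sum_{j}V_{j}^{2}+\text{terms of order at most one}\;.
\end{equation}

Call a differential operator on $E$ \emph{complex tangential of order $k$} if it is locally of the form $\sum_{j}B_{j}V_{j}+B_{0}$, where $B_{0}$ and the $B_{j}$ are differential operators of order at most $k-1$. For example, $D$ is complex tangential of order one. We will often use the following rule: if one of two operators of orders $a$ and $a'$ has scalar principal symbol, their commutator has order at most $a+a'-1$.

\begin{lemma}\label{compact}
If $N$ is complex tangential of order $k\geq 1$, then $N:\cD^{k}\rightarrow\Lt$ is compact.
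\end{lemma}

\begin{proof}
Let $v$ be smooth and supported in a fixed compact subset of a chart that carries a frame as above. Pairing \eqref{square} with $v$ and integrating by parts gives
\[
\sum_{j}\|V_{j}v\|^{2}\leq\|Dv\|^{2}+C\|v\|_{1}\|v\|\;.
\]
By approximation, $v\in W^{1}$ suffices. Given $u\in\cD^{k}$, apply this to $v=\partial^{\beta}(\chi u)$, where $|\beta|\leq k-1$ and $\chi$ runs through a finite partition of unity. The commutators of $\partial^{\beta}\chi$ with $D$ and with the $V_{j}$ have order at most $k-1$. So
\begin{equation}\label{tangential}
\|Nu\|^{2}\leq C\big(\|Du\|_{k-1}^{2}+\|u\|_{k}\|u\|_{k-1}\big)\;.
\end{equation}
By Rellich's lemma, a bounded sequence in $\cD^{k}$ has a subsequence $u_{\nu}$ for which both $u_{\nu}$ and $Du_{\nu}$ converge in $W^{k-1}$. Applied to $u_{\nu}-u_{\mu}$, \eqref{tangential} shows that $Nu_{\nu}$ is Cauchy in $\Lt$.
\end{proof}

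\begin{lemma}\label{conjugator}
Let $k$ be a positive even integer and $\varepsilon>0$. There is an elliptic differential operator $P$ on $E$, of order $k$ and with scalar principal symbol, such that:

(i) $[P,D]=k\Gamma P+N$, where $\Gamma$ is a smooth endomorphism of $E$ of pointwise norm at most $\varepsilon$, and $N$ is complex tangential of order $k$;

(ii) $P:W^{k}\rightarrow\Lt$ and $P:\cD^{k}\rightarrow\cD^{0}$ are isomorphisms.
\end{lemma}

\begin{proof}
Take $X$ and $\gamma$ from Proposition \ref{field}, and any connection $\nabla$ on $E$. Let $A$ be the average of $-i\nabla_{X}$ and its formal adjoint. Then $A$ is formally self--adjoint, and locally $A=-iX+A_{0}$ with a matrix function $A_{0}$. Set
\[
P=1+A^{k}+D^{k}\;.
\]
By \eqref{square}, the principal symbol of $P$ is the scalar $\xi(X)^{k}+\big(\sum_{j}\xi(V_{j})^{2}\big)^{k/2}$. It is positive for $\xi\neq 0$, because $X$ is transversal to $\TC$.

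(i) Let $\Gamma=\sum_{j}\langle\gamma,V_{j}\rangle C_{j}$. Up to a factor $i$, this is the principal symbol of $D$ evaluated at $\gamma$, so it does not depend on the frame. Also $\Gamma^{*}\Gamma=-\Gamma^{2}=|\gamma|^{2}\leq\varepsilon^{2}$. By \eqref{local} and \eqref{bracket},
\[
[A,D]=-i\sum_{j}C_{j}[X,V_{j}]+\sum_{j}[A_{0},C_{j}]V_{j}+(\text{order zero})=\Gamma A+N_{1}\;,
\]
where $N_{1}$ is complex tangential of order one. Now $D$ commutes with $1+D^{k}$, and $A$ has scalar principal symbol. Hence, modulo operators of order at most $k-1$,
\[
[P,D]=\sum_{l=0}^{k-1}A^{k-1-l}[A,D]A^{l}\equiv k\Gamma A^{k}+kA^{k-1}N_{1}
\equiv k\Gamma P-k\Gamma D^{k-1}D+kA^{k-1}N_{1}\;.
\]
The last two terms are complex tangential of order $k$, which proves (i).

(ii) As $k$ is even, $P$ is formally self--adjoint and $(Pu,u)\geq\|u\|^{2}$ for smooth $u$. By standard elliptic theory (\cite[Chapter III, \S 5]{LM89}), $P:W^{k}\rightarrow\Lt$ is an isomorphism, and a distribution $v$ lies in $W^{k}$ if and only if $Pv\in\Lt$. For $u\in W^{k}$, we have $\|PDu-DPu\|\leq C\|u\|_{k}$ by (i). So $Du\in W^{k}$ if and only if $DPu\in\Lt$, and the norms of $u$ in $\cD^{k}$ and of $Pu$ in $\cD^{0}$ are comparable.
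\end{proof}

\begin{proof}[Proof of Theorem \ref{resolvent}]
Choose $\varepsilon$ with $k\varepsilon\|(D-\zeta)^{-1}\|<1$, where the norm is the operator norm on $\Lt$. Let $P$, $\Gamma$, $N$ be given by Lemma \ref{conjugator}. As maps from $\cD^{k}$ to $\Lt$,
\begin{equation}\label{key}
P(D-\zeta)=(D-\zeta+k\Gamma)P+N\;.
\end{equation}
By a Neumann series, $D-\zeta+k\Gamma:\cD^{0}\rightarrow\Lt$ is an isomorphism. So the first term on the right of \eqref{key} is an isomorphism, by Lemma \ref{conjugator}(ii). The second is compact, by Lemma \ref{compact}. The left hand side is injective, because $D-\zeta$ is injective on $\cD^{0}\supset\cD^{k}$ and $P$ is injective on $W^{k}$. By the Fredholm alternative, $P(D-\zeta):\cD^{k}\rightarrow\Lt$ is an isomorphism. Composing with $P^{-1}:\Lt\rightarrow W^{k}$ gives the theorem.
\end{proof}

\section{The resolvent and regularity: Proof of Theorem \ref{main}}\label{main-proof}

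\begin{proof}[Proof of Theorem \ref{main}]
By (A) and \eqref{orth}, $\|u\|\leq C\|Du\|$ for $u\in\cD^{0}\cap\cH^{\perp}$ (\cite[Theorem 1.1.2]{Hor65}). Since $D$ is self--adjoint, it has a bounded inverse $Q$ on $\cH^{\perp}$. Set $Q=0$ on $\cH$. Then $DQ=1-H$ on $\Lt$, and $QD=1-H$ on $\cD^{0}$. In particular, $u=\db Qu+\dbs Qu+Hu$ is the orthogonal decomposition of $u$. Together with $\Box=D^{2}$, this gives
\begin{equation}\label{formulas}
S'=\db Q\;,\qquad S''=1-S'-H\;,\qquad G=Q^{2}\;.
\end{equation}

For $0<|\zeta|<1/\|Q\|$, the operator $D-\zeta$ is invertible on $\Lt$, and
\[
(D-\zeta)^{-1}=-\zeta^{-1}H+Q+\zeta Q^{2}+\zeta^{2}Q^{3}+\cdots\;.
\]
So if $0<r<1/\|Q\|$,
\begin{equation}\label{cauchy}
H=-\frac{1}{2\pi i}\int_{|\zeta|=r}(D-\zeta)^{-1}\,d\zeta\;,\qquad
Q=\frac{1}{2\pi i}\int_{|\zeta|=r}(D-\zeta)^{-1}\,\frac{d\zeta}{\zeta}\;.
\end{equation}
Let $k$ be a positive even integer. By Theorem \ref{resolvent}, the operators $D-\zeta$, $|\zeta|=r$, form a norm continuous family of isomorphisms $\cD^{k}\rightarrow W^{k}$. Their inverses are then norm continuous as well, and \eqref{cauchy} shows that $H$ and $Q$ are bounded from $W^{k}$ to $\cD^{k}$.

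Next, $\db$ is bounded from $\cD^{k}$ to $W^{k}$. To see this, take any $P$ as in Lemma \ref{conjugator}. For $u\in\cD^{k}$, we have $Pu\in\cD^{0}$ and $P\db u=\db Pu+[P,\db]u$, where the commutator has order at most $k$. By \eqref{orth}, $\|P\db u\|\leq\|DPu\|+C\|u\|_{k}$, and the claim follows from Lemma \ref{conjugator}(ii).

In view of \eqref{formulas}, the operators $H$, $Q$, $S'$, $S''$ and $G$ are bounded on $W^{k}$ for every even $k\geq 0$. By interpolation, they are bounded on $W^{s}$ for every real $s\geq 0$. This proves \eqref{main1} and \eqref{main4}.

Finally, let $u\in\Lt_{(0,q)}(M)$ have $\db u,\dbs u\in W^{s}$. Then $u\in\cD^{0}$, so $u-H_{q}u=QDu$ lies in $W^{s}$, and
\begin{equation}\label{last}
\|u-H_{q}u\|_{s}\leq C_{s}\big(\|\db u\|_{s}+\|\dbs u\|_{s}\big)\;.
\end{equation}
This contains \eqref{main3}. Suppose now that $1\leq q\leq m-2$. The image of $W^{s}_{(0,q)}(M)$ under $H_{q}$ is a dense subspace of $\cH_{q}$, so by (B) it is all of $\cH_{q}$. Hence $\cH_{q}\subset W^{s}$, by \eqref{main1}. All norms on a finite dimensional space are equivalent, so $\|H_{q}u\|_{s}\leq C_{s}\|H_{q}u\|\leq C_{s}\|u\|$. Adding this to \eqref{last} gives \eqref{main2}.
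\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar12} L.~Baracco, \emph{The range of the tangential Cauchy--Riemann system to a CR embedded manifold}, Invent. Math. \textbf{190} (2012), 505--510; erratum, ibid., 511--512.

\bibitem{BiS17} S.~Biard and E.~J.~Straube, \emph{$L^{2}$-Sobolev theory for the complex Green operator}, Internat. J. Math. \textbf{28} (2017); arXiv:1606.00728.

\bibitem{BS91} H.~P.~Boas and E.~J.~Straube, \emph{Sobolev estimates for the complex Green operator on a class of weakly pseudoconvex boundaries}, Comm. Partial Differential Equations \textbf{16} (1991), 1573--1582.

\bibitem{BS93} H.~P.~Boas and E.~J.~Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\overline{\partial}$--Neumann problem}, J. Geom. Anal. \textbf{3} (1993), 225--235.

\bibitem{CS01} S.-C.~Chen and M.-C.~Shaw, \emph{Partial Differential Equations in Several Complex Variables}, Amer. Math. Soc. and International Press, 2001.

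\bibitem{CT73} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{GS25} T.~Gupta and E.~J.~Straube, \emph{Diederich--Forn{\ae}ss index and global regularity of the complex Green operator: domains with comparable Levi eigenvalues}, arXiv:2512.11698.

\bibitem{HPR15} P.~S.~Harrington, M.~M.~Peloso and A.~S.~Raich, \emph{Regularity equivalence of the Szeg\"o projection and the complex Green operator}, Proc. Amer. Math. Soc. \textbf{143} (2015), 353--367.

\bibitem{HR11} P.~S.~Harrington and A.~Raich, \emph{Regularity results for $\overline{\partial}_{b}$ on CR-manifolds of hypersurface type}, Comm. Partial Differential Equations \textbf{36} (2011), 134--161.

\bibitem{Hor65} L.~H\"ormander, \emph{$L^{2}$ estimates and existence theorems for the $\overline{\partial}$ operator}, Acta Math. \textbf{113} (1965), 89--152.

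\bibitem{KR20} T.~V.~Khanh and A.~Raich, \emph{The Kohn--Laplace equation on abstract CR manifolds: global regularity}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1612.07445.

\bibitem{KN06} J.~J.~Kohn and A.~C.~Nicoara, \emph{The $\overline{\partial}_{b}$ equation on weakly pseudoconvex CR manifolds of dimension $3$}, J. Funct. Anal. \textbf{230} (2006), 251--272.

\bibitem{LM89} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{Nic06} A.~C.~Nicoara, \emph{Global regularity for $\overline{\partial}_{b}$ on weakly pseudoconvex CR manifolds}, Adv. Math. \textbf{199} (2006), 356--447.

\bibitem{SS02} E.~J.~Straube and M.~K.~Sucheston, \emph{Plurisubharmonic defining functions, good vector fields, and exactness of a certain one form}, Monatsh. Math. \textbf{136} (2002), 249--258.

\bibitem{SZ15} E.~J.~Straube and Y.~E.~Zeytuncu, \emph{Sobolev estimates for the complex Green operator on CR submanifolds of hypersurface type}, Invent. Math. \textbf{201} (2015), 1073--1095; arXiv:1311.4208.

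\end{thebibliography}

\end{document}
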